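\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{itheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathbb F}
\def\PP{\mathbb P}\def\Gm{\mathbb G_m}
\def\cK{\mathcal K}\def\cS{\mathcal S}\def\cQ{\mathcal Q}\def\cF{\mathcal F}
\def\cC{\mathcal C}\def\cM{\mathcal M}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\Spec{\operatorname{Spec}}\def\Frob{\mathrm{Frob}}\def\cl{\mathrm{cl}}
\def\br{\operatorname{br}}\def\Br{\operatorname{Br}}\def\tr{\operatorname{tr}}
\def\THH{\mathrm{THH}}\def\TC{\mathrm{TC}}\def\SK{\mathrm{SK}}\def\Si{\Sigma^\infty}

\title{\bf Relative $K$-groups and class field theory\\ for arithmetic schemes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

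Let $X$ be an integral scheme of dimension $d\ge 2$, proper and flat over $\Spec\Z$, and let $U\subset X$ be a nonempty regular open subscheme. We write $\Pi(U)$ for the quotient of $\pi_1(U)^{ab}$ that classifies the abelian coverings in which all real points split completely.

For a regular surface $X$, Schmidt \cite{S1} related the tame quotient of $\Pi(U)$ to an $E_2$-term of a spectral sequence for relative $K$-theory. He later treated all dimensions, with a modified relative Chow group \cite{S2} and with singular homology \cite{S3}. The full group $\Pi(U)$ is described by the cohomology of Milnor $K$-sheaves \cite{KS} and by Wiesend's class group \cite{Wi}, \cite{KeS1}. These results do not say how much of the class group survives in the relative $K$-groups themselves. That is the question studied here.

A \emph{modulus} is a closed subscheme $D\subset X$ with support $X-U$. Let $K(X,D)$ be the homotopy fibre of $K(X)\to K(D)$. Each closed point $x\in U$ has a class $[x]\in K_0(X,D)$. Let $F_0K_0(X,D)$ be the subgroup generated by these classes, and put
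\[
N_d=\operatorname{lcm}(1,2,\dots,d-1).
\]

\begin{itheorem}\label{main}
The groups $F_0K_0(X,D)$ are finite, and $\Frob_x\mapsto[x]$ defines a continuous surjection
\[
\cl:\Pi(U)\longrightarrow\varprojlim_D F_0K_0(X,D)
\]
whose kernel is annihilated by $N_d$. In particular, $\cl$ is an isomorphism on $p$-primary parts for every prime $p\ge d$, and it is an isomorphism if $d=2$.
\end{itheorem}

Wild ramification is allowed here, and $X$ may be singular. For the tame theory we use homotopy $K$-theory $KH$, which agrees with $K$-theory on regular schemes.

\begin{itheorem}\label{tame}
Let $X$ be regular and let $Y=X-U$ be the support of a divisor. Then $\Frob_x\mapsto [x]$ defines a surjection
\[
\tilde\pi_1^t(X,Y)^{ab}\longrightarrow F_0KH_0(X,Y)
\]
from the tame quotient of\/ $\Pi(U)$, and its kernel is annihilated by $N_d$.
\end{itheorem}

One would like these maps to be bijective in every dimension. This fails at every prime that the two theorems leave open. Let $M_d$ be the least common multiple of the prime powers $p^e$ with $p^{e-1}+e\varphi(p^e)\le d-1$. It is divisible by every prime $p<d$.

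\begin{itheorem}\label{sharp}
For every $d\ge3$ there is a regular projective $X$ of dimension $d$, with a vertical divisor $Y$, such that the kernels in theorems \ref{main} and \ref{tame} both contain an element of order $M_d$.
\end{itheorem}

Thus the condition $p\ge d$ is optimal. The $p$-part of $N_d$ is optimal whenever $p^2\ge d$, and $N_d$ itself is optimal for $d=2,3,4,7,8$. In general $\log M_d\sim\log N_d\sim d$.

The defect almost disappears on passing to the function field.

\begin{itheorem}\label{generic}
Let $U$ run through the nonempty regular open subschemes of $X$, and let $D$ run through all their moduli. The surjection
\[
\varprojlim_U\Pi(U)\longrightarrow\varprojlim_DF_0K_0(X,D)
\]
has kernel annihilated by $2$. It is an isomorphism if $\sqrt{-1}\in k(X)$.
\end{itheorem}

\noindent{\bf Remarks.}
1. For surfaces, theorem \ref{main} is close to the work of Kato and Saito, since Milnor's and Quillen's $K_2$ agree; see \cite{BKS} for surfaces over a field. The essential case is $d\ge3$. For varieties over a field, Riemann--Roch without denominators bounds the kernel of the cycle map to $K_0$ by $(d-1)!$; see \cite{Le} for singular varieties. The logarithm of that bound grows like $d\log d$.

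\smallskip\noindent
2. The idea of deriving reciprocity laws from Selmer $K$-theory is due to Clausen \cite{Cl}. Braunling \cite{Br} studies $K$-theoretic Artin maps in higher dimensions, and notes that they do not readily give the reciprocity map of class field theory. Our local--global argument with $\SK_1$ follows the pattern of Bloch \cite{Bl}. The class of section \ref{logsect} and the examples of section \ref{tamesect} are modelled on the topological $K$-theory of lens spaces.

\smallskip\noindent
3. The targets in theorems \ref{main} and \ref{tame} depend only on $U$, by \cite{KST} and \cite{Ci}. We do not use this.

\smallskip\noindent
4. We do not determine the best exponent when $M_d\neq N_d$, nor whether the factor $2$ in theorem \ref{generic} is necessary. Nor do we describe $F_0K_0(X,D)$ by conductors for an individual wild modulus $D$.

\section{Results from class field theory and \'etale $K$-theory}\label{recall}

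We fix a prime $p$ and put $r=d-1$ and $N=N_d$. We write $R$ for the field of real algebraic numbers, $\Z_q^h$ for the henselization of $\Z$ at $q$, and $\Q_q^h$ for its quotient field.

A \emph{sheaf} is a hypercomplete sheaf of spectra on a small \'etale site, and abelian sheaves are regarded as such. A sheaf is $a$-connective if its homotopy sheaves vanish in degrees $<a$. We write $\cM/p^m$ for the cofibre of $p^m$, and $\cM/p^\infty$ for the colimit over $m$. If $A$ is a filtered colimit of \'etale $\Z$-algebras, sections over $A$ or $X_A$ are defined as the corresponding colimits. The descent spectral sequence converges for sheaves that are bounded above. It also converges for sheaves with torsion homotopy sheaves over $\Z_q^h$, $\Q_q^h$ or $\bar\Q$, because these rings are colimits of rings without real places.

\medskip\noindent\underline{1. Wiesend's class group.}

\smallskip
For an integral curve $C\subset U$, let $C_\infty$ be the set of places of $k(C)$ without centre on $C$, including the archimedean ones. Put
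\[
C(U)=\operatorname{coker}\Big(\bigoplus_Ck(C)^\times\to Z_0(U)\oplus\bigoplus_C\bigoplus_{v\in C_\infty}k(C)_v^\times\Big),
\]
with the quotient of the direct sum topology. Reciprocity identifies $C(U)$ modulo its identity component with the topological group $\pi_1(U)^{ab}$ (\cite{Wi}, \cite{KeS1}, \cite{Ke}). Complex conjugation is locally constant on $U(\R)$, and $U(R)$ is dense in $U(\R)$. So $\Pi(U)$ is obtained by dividing out the archimedean summands.

By Chebotarev's theorem, every element of a finite quotient of $\Pi(U)$ is the Frobenius of a point with prime residue field, lying in any given nonempty open subscheme. Indeed, the remaining points have density zero.

\medskip\noindent\underline{2. Real places.}

\smallskip
Let $M$ be a finite locally constant $p$-primary sheaf on $\Z[1/p]$. By the Poitou--Tate theorem (\cite{NSW}, 8.6.10), the map $H^i(\Z[1/p],M)\to H^i(R,M)$ is bijective for $i\ge3$ and surjective for $i=2$.

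The \'etale cohomology of a variety $V$ over $R$ with finite coefficients is the $\Z/2$-equivariant cohomology of $V(\C)$ \cite{Co}. The same then holds for pairs.

\medskip\noindent\underline{3. Rigidity.}

\smallskip
We use the $K$-theory of \cite{TT} and write $K_{\ge0}$ for its connective cover. Let $\cK$ be the sheaf on $\Spec\Z$ associated with $K_{\geq0}$. By \cite{Ga} and \cite{Su}, a strictly henselian local ring containing $1/p$ has $K_{2i}(-;\Z/p^m)=\Z/p^m(i)$ and $K_{2i+1}(-;\Z/p^m)=0$ for $i\geq0$. Moreover $K(\bar\Q)^\wedge_p\simeq ku^\wedge_p$.

For a henselian pair $(A,I)$ the trace $K_{\ge0}(A,I)/p\to\TC(A,I)/p$ is an equivalence, and both sides vanish if $1/p\in A$. The functor $\TC/p$ commutes with colimits of connective cyclotomic spectra. Both results are in \cite{CMM}.

If an integer $M$ is nilpotent on a noetherian scheme $D$, then $K(D)[1/M]\simeq KH(D_{red})[1/M]$ (Weibel; see \cite{TT}, \S9).

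\medskip\noindent\underline{4. Selmer $K$-theory.}

\smallskip
Clausen's $K^{Sel}$ is a localizing invariant with a natural multiplicative map $K\to K^{Sel}$. On schemes of finite type over $\Z$ it is a sheaf in our sense, and $K\to K^{Sel}$ induces isomorphisms on homotopy sheaves in degrees $\ge0$ (\cite{CM}, theorems 1.1 and 1.3). Let $f:X\to\Spec\Z$ be the structure map. Since $Rf_*$ preserves perfect complexes, it gives a map of sheaves of $\cK$-modules
\begin{equation}\label{push}
f_*K^{Sel}_X\longrightarrow K^{Sel}_\Z .
\end{equation}

If $F\subset\bar\Q$ is a field of cohomological dimension $\le1$, then $K_i(F;\Z/p^m)\cong\pi_i\Gamma(F,\cK/p^m)$ for $i\ge0$. For $i\geq 1$ this follows from \cite{CM}, theorem 1.2, and for $i=0$ both sides are $\Z/p^m$.

\section{Relative $K$-groups}

\begin{prop}\label{cycle}
For every modulus $D$ there is a unique homomorphism $\cl_D:\Pi(U)\to K_0(X,D)$ with open kernel that sends $\Frob_x$ to $[x]$. Its image is $F_0K_0(X,D)$, which is therefore finite.
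\end{prop}

\begin{proof}
Let $C\subset U$ be an integral curve with closure $\bar C\subset X$. We claim that $[\operatorname{div}_C\phi]=0$ if $\phi\in k(C)^\times$ is sufficiently close to $1$ at the finite places of $C_\infty$. Localization gives a complex
\[
k(C)^\times\to\bigoplus_{y\in\bar C\text{ closed}}K_0(X\text{ on }y,D)\to K_0(X,D).
\]
The components of the first map at the points of $U$ form the divisor of $\phi$. So it suffices, for each $y\in\bar C\cap D$, to lift $\phi$ to $K_1(A\text{ on }\bar C,D)$, where $A=\cO_{X,y}$.

Choose $t\in A$ vanishing on $D$ but not on $C$. The complex $k(C)\oplus k(C)[1]$ over the regular ring $A[1/t]$ extends to a perfect $A$-complex $P$ supported on $\bar C$ (\cite{TT}, 5.2.2). For some $a$, the projector onto the first summand, multiplied by $t^a$, extends to an endomorphism $\epsilon$ of $P$. For $g\in A$ the map $1+tg\epsilon$ is an automorphism of $P$ by Nakayama's lemma, and it is homotopic to the identity on $D$. Its class therefore lifts to the relative $K_1$, and its image in $k(C)^\times$ is $1+t^{a+1}g$. The normalization of $\bar C$ is finite, so every $\phi$ close enough to $1$ at the places over $y$ has this form. This proves the claim.

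Hence the cycle map on the normalization of $C$ factors through a ray class group without conditions at infinity. It thus defines continuous homomorphisms from the groups $k(C)_v^\times$ to the discrete group $K_0(X,D)$, which are trivial for archimedean $v$. Together they give a continuous homomorphism on $C(U)$. Now apply \ref{recall}.1.
\end{proof}

By compactness, the limit $\cl$ of the maps $\cl_D$ is surjective. We denote its kernel by $\Delta(X,U)$.

\medskip
For the rest of this section let $D$ be a modulus that is a Cartier divisor. Let $G$ be a finite cyclic group. Let $X'\to X$ be finite and flat, with an action of $G$ over $X$ that makes it a torsor $U'$ over $U$. Let $\cK_n$ and $\cK'_n$ be the sheaves on $X$ associated with
\[
V\mapsto K_{\ge0}(V,nD)\quad\text{and}\quad V\mapsto K_{\ge0}(V\times_XX',nD),
\]
where $nD$ is pulled back. Put $\cS_n=\tau_{\ge2}\cK_n$ and $\cS'_n=\tau_{\ge2}\cK'_n$.

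For a strictly henselian local ring, $K_2$ is generated by symbols, and symbols lift along surjections. So $\pi_1\cK_n$ is the sheaf of units congruent to $1$ modulo $nD$, and similarly for $\cK_n'$. Put
\[
\SK_1(V,nD)=\ker\big(\det:K_1(V,nD)\to\cO(V)^\times\big).
\]
The image of an element of this group in $\pi_1\Gamma(V,\cK_n)$ lifts uniquely to $\pi_1\Gamma(V,\cS_n)$.

Let $\cC_n$ be the cofibre of the transfer $(\cS'_n)_{hG}\to\cS_n$. Over $U$ we have $\cS'_n=\cS_n\otimes\Si_+U'$, and the transfer is the projection. So $\cC_n$ vanishes on $U$. By rigidity, $\cC_n/p$ vanishes on $X[1/p]$. The next result controls wild ramification.

\begin{prop}\label{descent}
For every $i$, the tower of sheaves $\pi_i(\cC_n/p)$, $n\ge1$, is pro-zero.
\end{prop}

\begin{proof}
We may replace $X$ by an affine open $\Spec A_0$ on which $D$ has an equation $t$. Let $A$ be a strict henselization of $A_0$ at a point of $D$, and let $B$ be the finite $A$-algebra defined by $X'$. It suffices to prove that the cofibres of
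\[
(1+t^nB)_{hG}\to1+t^nA\qquad\text{and}\qquad\TC(B,t^n)_{hG}/p\to\TC(A,t^n)/p
\]
have pro-zero homotopy groups, uniformly in $A$.

\emph{Units.} Faithful flatness gives $(1+t^nB)^G=1+t^nA$. So the groups in question are the Tate cohomology groups of $1+t^nB$, and by periodicity we need only treat $\hat H^0$ and $H^1$. There are an $a$, independent of $A$, and a $b\in B$ with $\sum_g g(b)=t^a$. Let $n>2a$. For $y\in A$, the norm of $1+t^{n-a}by$ is $1+t^n(y+ty^2h(y))$, with $h$ a polynomial over $A$. By Hensel's lemma, every element of $1+t^nA$ is such a norm. A cocycle $(u_g)$ in $1+t^nB$ is the coboundary $w/g(w)$ of
\[
w=t^{-a}\sum_gu_g\,g(b)\in1+t^{n-a}B .
\]
So the transition maps from $n$ to $n-a$ vanish.

\emph{Topological Hochschild homology} (compare \cite{DM}). Let $Q(A)$ be the cofibre of the transfer $\THH(B)_{hG}\to\THH(A)$. Let $Q_n(A)$ be its analogue for $\THH(-,t^n)$, a connective cyclotomic spectrum. Both are also defined for $A_0$. Base change gives
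\[
Q_n(A_0)=Q(A_0)\otimes_{\THH(A_0)}\THH(A_0,t^n),\qquad\pi_*Q_n(A)=A\otimes_{A_0}\pi_*Q_n(A_0).
\]
For a ring of finite type over $\Z$, the groups $\THH_i$ are finitely generated modules. This follows by comparison with Hochschild homology, because the groups $\THH_i(\Z)$ are finitely generated. Also $Q(A_0)[1/t]=0$, as one sees after splitting the torsor. So each $\pi_iQ(A_0)$ is killed by a power of $t$.

Put $A_n=A_0/t^n$. The $\THH(A_0)$-linear map
\[
\THH(A_0)\otimes_{A_0}A_n=\THH(A_n;A_n\otimes^L_{A_0}A_n)\longrightarrow\THH(A_n)
\]
has fibre $\Sigma\THH(A_n;t^nA_0/t^{2n}A_0)$, and these fibres form a pro-zero tower. Tensor with the connective module $Q(A_0)$. We find that $\{\pi_iQ_n(A_0)\}$ is pro-isomorphic to the tower with terms $\pi_iQ(A_0)$ and transition maps $t$. So it is pro-zero. The same then holds for the homotopy groups of $M_n=\bigoplus_AQ_n(A)$, where $A$ runs through all our strict henselizations.

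\emph{Passage to $\TC$.} Fix a term of this tower and call it $M_0$. After passing to a subtower, we may assume that $M_{n+1}\to M_n$ vanishes on $\pi_i$ for $i\le n$. Put $P_j=\varinjlim_k\prod_{n\ge k}M_{n-j}$. The maps $P_j\to P_{j+1}$ vanish on homotopy groups, so $\varinjlim_jP_j=0$. The map $P_0\to\varinjlim_k\prod_{n\ge k}M_0$ factors through this colimit, and is therefore zero.

Products of connective cyclotomic spectra are computed on underlying spectra, and $\TC/p$ commutes with them and with colimits. Hence $\pi_i(\TC(M_n)/p)\to\pi_i(\TC(M_0)/p)$ vanishes for large $n$. Each tower $Q_n(A)$ is a retract of the tower $M_n$, which gives the required uniformity.
\end{proof}

\section{The logarithm of a character}\label{logsect}

For $1\le m\le\infty$ put $\cQ_m=\cK/p^m$ and $\cF_m=\tau_{\le2r-2}\cQ_m$. We regard $\pi_0\cQ_m=\Z/p^m$ as a subgroup of $\Q_p/\Z_p$. For a field $F\subset\bar\Q$ there is an exact sequence
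\[
0\to H^2(F,\mu_{p^m})\to\pi_0\Gamma(F,\tau_{\le2}\cQ_m)\to\Z/p^m\to0,
\]
split by $K_0(F)\otimes\Z/p^m$. Let $\br$ be the resulting map from the middle group to $\Br(F)$. It is compatible with changes of $F$ and $m$.

\begin{lemma}\label{brzero}
For $F=\Q_q^h$, the map $\br$ vanishes on the classes that extend to $\Z_q^h$. For $F=R$, it vanishes on transfers from $\bar\Q$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $m<\infty$. Let $W$ be the strict henselization of $\Z_q^h$. The group $\pi_0\Gamma(\Z_q^h,\tau_{\le2}\cQ_m)$ is the sum of $K_0\otimes\Z/p^m$ and $H^1(\F_q,W^\times/p^m)$. The module $W^\times/p^m$ vanishes if $q\ne p$. If $q=p$, it is a finite extension of quotients of the additive group $\bar\F_p$. In both cases its $H^1$ vanishes.

For the second assertion we may assume $m=\infty$. Then $\br\circ\tr$ maps the divisible group $\Q_p/\Z_p$ to $\Br(R)=\Z/2$, so it is zero.
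\end{proof}

The next proposition is the only place where the factor $N$ is needed.

\begin{prop}\label{log}
Let $G\subset\Q_p/\Z_p$ be a finite subgroup. For some finite $m$ there is a map
\[
\theta:\Si BG\longrightarrow\Sigma\Gamma(\Z,\cF_m)
\]
with the following properties.
\begin{itemize}
\item[(i)] Its image in $H^1(G,\Z/p^m)$ is $N$ times the inclusion of $G$.
\item[(ii)] Its restriction to $R$ is $\tr(\mu)+\gamma$, where $\tr(\mu)$ is a transfer from $\bar\Q$. The class $\gamma$ vanishes unless $p=2$ and $r$ is odd. In that case it comes from $H^{2r-1}(G,\Z/2^m)$ by means of the top homotopy sheaf $\Z/2^m(r-1)$ of $\cF_m$, which is constant over $R$.
\end{itemize}
\end{prop}

\begin{proof}
For $r=1$ take $\theta=\gamma$ to be the inclusion. Let $r\ge2$. The sheaves $\cF_m$ are uniformly bounded above and $BG$ has finite skeleta. So all groups involved commute with the colimit over $m$, and we may work with $\cF=\cF_\infty$.

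\emph{Step 1: construction over $\bar\Q$.} Put $P=\tau_{\le2r-2}(K(\bar\Q)^\wedge_p)$ and $\Lambda=[\Si\C\PP^\infty,\Sigma^2P]$. Let $u$ be the Bott element, $L$ the universal line bundle and $c$ its Chern class. Then $\Lambda$ is a free $\Z_p$-module with basis
\[
e_i=u^{-1}(L-1)^i,\qquad1\le i\le r.
\]
In $\Lambda\otimes\Q=\bigoplus_{i=1}^r\Q_p\,u^{i-1}c^i$ we have $e_i=u^{-1}(\exp(uc)-1)^i$. The Galois group of $\Q$ acts on this space through its action on $\pi_*P$. So it fixes $c$ and multiplies $u$ by the cyclotomic character. Consequently
\[
\lambda=Nc=\sum_{i=1}^r(-1)^{i-1}\frac Ni\,e_i
\]
is a Galois-invariant element of $\Lambda$.

Let $\sigma$ be complex conjugation. If $p$ is odd, then $\lambda=(1+\sigma)(\lambda/2)$. Let $p=2$. For odd $i$ we have $\sigma e_i=e_i-ie_{i+1}+\cdots$. So the pairs $e_i,\sigma e_i$ with $i<r$ odd, together with $e_r$ if $r$ is odd, form a basis of $\Lambda$. In all cases we get
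\begin{equation}\label{real}
\lambda=(1+\sigma)\mu+ae_r,
\end{equation}
where $a=0$ unless $p=2$ and $r$ is odd.

The inclusion $G\subset\Q/\Z\subset S^1$ gives a map $BG\to\C\PP^\infty$. Restricting $\lambda$, we obtain a Galois-invariant element
\[
\bar\theta\in[\Si BG,\Sigma^2P]=[\Si BG,\Sigma P/p^\infty]=[\Si BG,\Sigma\Gamma(\bar\Q,\cF)].
\]
It satisfies (i), because $c|_{BG}$ is the Bockstein of the inclusion. By \eqref{real}, it lifts to a class $\theta_R$ over $R$ of the form required in (ii).

\emph{Step 2: descent to $\Z[1/p]$.} Let $\cM$ be the sheaf of maps from $\Si BG$ to $\Sigma\cF$ on $\Z[1/p]$. The reduced cohomology of $BG$ with coefficients in $\Q_p/\Z_p$ is finite and lies in odd degrees. Hence the homotopy sheaves of $\cM$ are finite, locally constant, and zero in odd degrees. By \ref{recall}.2, the fibre of
\[
\Gamma(\Z[1/p],\tau_{\ge2}\cM)\to\Gamma(R,\tau_{\ge2}\cM)
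\]
is connective. We want to lift $\bar\theta\in H^0(\Z[1/p],\pi_0\cM)$ to $\pi_0\Gamma(\Z[1/p],\cM)$, compatibly with $\theta_R$. The obstruction lies in $\pi_{-1}$ of this fibre, so such a lift $\theta$ exists.

\emph{Step 3: extension across $p$.} Let $C$ be the cofibre of $\Gamma(\Z,\cF)\to\Gamma(\Z[1/p],\cF)$. By excision it is also the cofibre of $\Gamma(\Z_p^h,\cF)\to\Gamma(\Q_p^h,\cF)$. Let $W$ be the strict henselization of $\Z_p^h$. The field $W[1/p]$ has cohomological dimension $1$, and $K(\bar\F_p)/p^\infty=\Q_p/\Z_p$ is concentrated in degree $0$. By \ref{recall}.4 and localization, the cofibre of $\Gamma(W,\cF)\to\Gamma(W[1/p],\cF)$ has a single homotopy group in degrees $\ge0$, namely $\pi_1=\Q_p/\Z_p$. Taking Galois cohomology of $\F_p$, we find $\pi_1C=\Q_p/\Z_p$ and $\pi_iC=0$ for $i\ge2$.

The obstruction to extending $\theta$ to $\Z$ lies in $[\Si BG,\Sigma C]$. Since $H^2(G,\Q_p/\Z_p)=0$, this group embeds in $\operatorname{Hom}(G,\pi_0C)$. So it suffices to extend the restriction $\theta_0\in\pi_0\Gamma(\Z[1/p],\cF)$ of $\theta$ to a loop generating $G$.

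Over $R$ the class $\theta_0$ is a transfer, because $2r-1>1$. By lemma \ref{brzero}, $\br(\theta_0)\in\Br(\Q)$ has invariant zero at every place other than $p$, hence also at $p$. So over $\Q_p^h$ the class $\theta_0$ lies in the first summand of
\[
\pi_0\Gamma(\Q_p^h,\cF)=(K_0\otimes\Q_p/\Z_p)\oplus H^2(\Q_p^h,\mu_{p^\infty}),
\]
and it extends to $\Z_p^h$.
\end{proof}

\section{Proof of the main theorem}

Let $\chi:\Pi(U)\to\Q_p/\Z_p$ be a continuous character with image $G$, and let $U'\to U$ be the associated torsor. We have to show that $N\chi$ vanishes on $\Delta(X,U)$.

Blowing up $X$ in a centre disjoint from $U$ can only enlarge $\Delta(X,U)$, by pull-back of $K$-groups. Apply the flattening theorem (\cite{RG}, I.5.2.2) to the normalization of $X$ in $U'$, and then blow up the boundary. We may thus assume that we are given $D$ and $X'\to X$ as in proposition \ref{descent}.

Choose $m$ and $\theta$ by proposition \ref{log}. Write $\cS=\cS_1$, $\cQ=\cQ_m$ and $\cF=\cF_m$. We use the same letters for the inverse images of $\cQ$ and $\cF$ on $X$.

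The transfer and $\theta$ give a map
\begin{equation}\label{cap}
(\cS'_1)_{hG}\to\cS\otimes\Si_+BG\to\Sigma\cS\otimes\cF .
\end{equation}
Its target is killed by a power of $p$, and $p$ acts invertibly on $\cC_1$ over $X[1/p]$. So over $X[1/p]$ the map \eqref{cap} extends uniquely to
\[
\Theta:\cS\to\Sigma\cS\otimes\cF .
\]
On $U[1/p]$, this is multiplication by $\chi^*\theta\in\pi_{-1}\Gamma(U,\cF)$.

Put $\cE=\tau_{\le2}(K^{Sel}_\Z/p^m)$. By \ref{recall}.4 we have $\pi_0\Gamma(-,\cE)=\pi_0\Gamma(-,\tau_{\le2}\cQ)$. Multiplication followed by \eqref{push} defines a map
\[
T:f_*(\cS\otimes\cQ)\to\cE .
\]
By rigidity, $\cS/p$ is $4$-connective on $X_\Q$. Indeed, $\tau_{\le1}\cK_1$ accounts for all the homotopy of $\cK_1/p$ in degrees $\le3$. The fibre of $\cQ\to\cF$ is $2r$-connective over $\Q$. So the fibre of $\cS\otimes\cQ\to\cS\otimes\cF$ is $(2r+4)$-connective on $X_\Q$. Its direct image is $4$-connective, since $X_{\bar\Q}$ has cohomological dimension $\le2r$. Therefore, over $\Q$, the map $T$ factors uniquely through
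\[
\bar T:f_*(\cS\otimes\cF)\to\cE .
\]
For a field $F\subset\bar\Q$ and $\alpha\in\SK_1(X_F,nD)$, where $n\geq1$, we put
\[
\langle\alpha\rangle=\br(\bar T\Theta\alpha)\in\Br(F).
\]
This is additive in $\alpha$ and compatible with extensions of $F$. We now compute it locally.

\begin{lemma}\label{integral}
There is an $n$ such that, for every prime $q$ and every $\alpha\in\SK_1(X_{\Z_q^h},nD)$, we have $\langle\alpha\rangle=0$ in $\Br(\Q_q^h)$.
\end{lemma}

\begin{proof}
Put $A=\Z_q^h$. By proper base change, $X_A$ has cohomological dimension $\le2r+1$ for torsion sheaves.

We first show that $\Theta\alpha$ extends to $\pi_0\Gamma(X_A,\cS\otimes\cF)$. This is clear for $q\ne p$, so let $q=p$. Choose a power $\nu$ of $p$ such that \eqref{cap} factors through $(\cS'_1)_{hG}/\nu$. By proposition \ref{descent} and the descent spectral sequence, there is an $n$ for which
\[
\pi_1\Gamma(X_A,\cC_n/\nu)\to\pi_1\Gamma(X_A,\cC_1/\nu)
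\]
vanishes. Then the image of $\alpha$ in $\pi_1\Gamma(X_A,\cS/\nu)$ lifts to $(\cS'_1)_{hG}/\nu$. The image of this lift under \eqref{cap} extends $\Theta\alpha$, by the uniqueness of $\Theta$.

On all of $X$, the fibre of $\cS\otimes\cQ\to\cS\otimes\cF$ is $(2r+1)$-connective. So the extended class lifts to $\pi_0\Gamma(X_A,\cS\otimes\cQ)$. Applying $T$, we see that $\bar T\Theta\alpha$ extends to $A$. Now use lemma \ref{brzero}.
\end{proof}

\begin{lemma}\label{point}
Let $F=\Q_q^h$, $s\in U(F)$ and $a\in F^\times$. Then $s_*\{a\}\in\SK_1(X_F,nD)$, and $\langle s_*\{a\}\rangle$ is, up to sign, the class of the cyclic algebra $(Ns^*\chi,a)$.
\end{lemma}

\begin{proof}
The sheaf $\Gm$ has no nontrivial section supported on $s$. So $\alpha=s_*\{a\}$ lifts to a section of $\cS$ with support in $s$. Its product with $\chi^*\theta$ therefore depends only on $\psi=s^*\chi^*\theta$, and equals $\alpha\cdot f^*\psi$. As $F$ has cohomological dimension $2$,
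\[
\pi_{-1}\Gamma(F,\cQ)=\pi_{-1}\Gamma(F,\cF)=H^1(F,\Z/p^m),
\]
and $\psi=Ns^*\chi$ in this group. The $\cK$-linearity of \eqref{push} now gives
\[
\bar T\Theta\alpha=T(\alpha\cdot f^*\psi)=(f_*\alpha)\cdot\psi=\{a\}\cdot\psi .
\]
Modulo higher homotopy sheaves, multiplication by $\{a\}$ is induced by the map $a:\Z\to\Gm$. So the last class is, up to sign, the cup product of $\psi$ with the Kummer class of $a$ in $H^2(F,\mu_{p^m})$.
\end{proof}

\begin{lemma}\label{infinity}
We have $\langle\alpha\rangle=0$ for every $\alpha\in\SK_1(X_R,D)$.
\end{lemma}

\begin{proof}
The construction is additive in $\theta$, so we treat the two summands in proposition \ref{log}(ii) separately. By the projection formula, $\tr(\mu)$ contributes a transfer to $\bar T\Theta\alpha$. This is killed by $\br$, by lemma \ref{brzero}.

It remains to treat $\gamma$, with $p=2$ and $r$ odd. Let $j:U_R\to X_R$ be the inclusion, and omit even Tate twists. We have $\tau_{\le4}(\cS\otimes\Z/2^m)=\Sigma^4j_!\Z/2^m$. So $\alpha$ defines a class $\bar\alpha\in H^3(X_R,j_!\Z/2^m)$. The direct image of a $(2r+3)$-connective torsion sheaf is $3$-connective, and so maps trivially to $\cE$. The contribution of $\gamma$ is therefore an image of
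\[
\bar\alpha\cup\chi^*\gamma\in H^{2r+2}(X_R,j_!\Z/2^m).
\]
The group $\Z/2$ acts freely on $U(\C)-U(\R)$, which has dimension $2r$. By \ref{recall}.2, it thus suffices to show that this product vanishes on $U(\R)\times B\Z/2$, with compact supports in the first factor.

All real points split in $U'$. So on $U(\R)\times B\Z/2$ the class $\chi$ is pulled back from the $r$-dimensional manifold $U(\R)$. If $r\ge3$, then $\chi^*\gamma$ vanishes there, because $2r-1>r$.

Let $r=1$. The class $\bar\alpha$ lifts to coefficients $\Z/2^{m+1}$, and the map $H^3(\Z/2,\Z/2^{m+1})\to H^3(\Z/2,\Z/2^m)$ is zero. So $\bar\alpha$, like $\chi$, has positive Leray filtration for the projection to $U(\R)$. Their product has filtration $\ge2$, and vanishes because $\dim U(\R)\leq1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{cycle}, only the bound on the kernel remains. Let $g\in\Delta(X,U)$, and take $n$ as in lemma \ref{integral}. By \ref{recall}.1 there is a closed point $x\in U$ such that
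\begin{itemize}
\item[--] $k(x)=\F_q$ is a prime field and $U$ is smooth over $\Z$ at $x$;
\item[--] $\chi(\Frob_x)=\chi(g)$ and $[x]=\cl_{nD}(g)=0$.
\end{itemize}
By localization there is an $\alpha\in K_1(X-x,nD)$ whose boundary generates $K_0(k(x))$. The unit $\det\alpha$ extends to $X$, since $x$ is a regular point of codimension $\ge2$. It is congruent to $1$ modulo $nD$, so it is the determinant of an element of $K_1(X,nD)$. Subtracting that element, we may assume that $\alpha\in\SK_1(X-x,nD)$.

Consider $\langle\alpha\rangle\in\Br(\Q)$. By lemmas \ref{integral} and \ref{infinity}, its invariants vanish at all places other than $q$. Hence so does its invariant at $q$.

Put $A=\Z_q^h$ and choose a section $s\in U(A)$ through $x$. For a suitable sign, $\alpha\pm s_*\{q\}\in K_1(X_A-x,nD)$ has boundary zero and determinant $1$. It therefore comes from $\SK_1(X_A,nD)$. Lemmas \ref{integral} and \ref{point} give
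\[
0=\operatorname{inv}_q\langle\alpha\rangle=\pm\operatorname{inv}_q(Ns^*\chi,q)=\pm N\chi(\Frob_x)=\pm N\chi(g).
\]
As $p$ and $\chi$ were arbitrary, $Ng=0$.
\end{proof}

\section{Tame coverings}\label{tamesect}

Let $X$ be regular and let $Y=X-U$ be a reduced divisor. As in \cite{S1}, an abelian covering of $U$ is \emph{tame} if its inertia group at every $y\in Y$ has order prime to the characteristic of $k(y)$. By \cite{KeS2}, theorem 1.2, this is equivalent to tameness on the normalization of every curve in $U$.

\begin{proof}[Proof of theorem \ref{tame}]
Let $\tilde C$ be the normalization of a curve in $X$ that meets $U$, and let $Z\subset\tilde C$ be the reduced preimage of $Y$. The map $\tilde C\to X$ is finite, perfect and Tor-independent of $Y$. Since $KH$ is nilinvariant, we get a push-forward
\[
K_0(\tilde C,Z)=KH_0(\tilde C,\tilde C\times_XY)\to KH_0(X,Y).
\]
So the divisor of a function that equals $1$ on $Z$ has class zero in $KH_0(X,Y)$. By class field theory for $k(\tilde C)$, the covering defined by $\Pi(U)\to KH_0(X,Y)$ is tame on every curve. This gives the required surjection.

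Let $g\in\Pi(U)$ have class zero in $KH_0(X,Y)$, and let $\chi$ be a tame character of $p$-power order. The branch locus $Y'\subset Y$ of $\chi$ is proper and has no point of characteristic $p$. So some integer $M$ prime to $p$ vanishes on $Y'$. Put $V=X-Y'$. Since $U(\R)$ is dense in $V(\R)$, $\chi$ is a character of $\Pi(V)$.

Let $g'$ be the $p$-primary component of the image of $g$ in $\Pi(V)$. Its class in $KH_0(X,Y')$ is zero. For every $D'$ with support $Y'$, the map $K_0(X,D')\to KH_0(X,Y')$ becomes bijective after inverting $M$, by \ref{recall}.3. Hence $g'\in\Delta(X,V)$. Theorem \ref{main} gives $N\chi(g)=N\chi(g')=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
Put $n=M_d$. Choose a prime $q\equiv1+n\pmod{n^2}$, and an imaginary quadratic field $k$ in which $q$ splits as $\mathfrak q\bar{\mathfrak q}$. Let $Y_0$ be the fibre of $\PP^r_{\cO_k}$ over $\mathfrak q$, and let $H\subset Y_0$ be a coordinate hyperplane. Blow up $H$, with exceptional divisor $E_1$. For $i=1,\dots,n-1$, blow up $Y_0\cap E_i$, with exceptional divisor $E_{i+1}$. Strict transforms keep their names.

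The resulting scheme $X$ is regular and projective, and its fibre over $\mathfrak q$ is $Y_0+\sum_iiE_i$. The divisor $Y_0\cong\PP^r_{\F_q}$ meets only $E_n$, transversally along $H$. Hence
\[
\cO(-Y_0)|_{Y_0}\cong\cO(n).
\]
Let $Y$ be the union of all prime divisors of characteristic $q$ except $E_n$. Then $Y_0$ is a connected component of $Y$.

Let $\chi$ be the character, with values in $\F_q^\times/n$, of the subfield of degree $n$ of $\Q(\zeta_q)$. It is unramified along $E_n$ by Abhyankar's lemma. By purity it is a character of $\Pi(U)$, where $U=X-Y$. It is tame because $q\nmid n$.

Take a section $C\cong\Spec\cO_k$ of $X$ that meets $Y_0$ in a point $y\notin H$. Let $a\in\F_q^\times$ have order $n$. Choose $b\in\cO_k$ with $b\equiv a\bmod\mathfrak q$ and $b\equiv1\bmod\bar{\mathfrak q}$, and put $z=\operatorname{div}_Cb$. Then $\chi(z)$ is the class of $N_{k/\Q}b\equiv a \bmod q$. It has order $n$, since $(q-1)/n$ is prime to $n$.

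We claim that $[z]=0$ in $K_0(X,Y)$. We have $K_0(Y_0)=\Z[h]/(h^{r+1})$, where $h=[\cO(1)]-1$ and $[\cO_y]=h^r$. Push-forward from $(C,C\cap Y)$ shows that
\[
[z]=\pm\partial(\{a\}\cdot h^r),\qquad\text{where }\partial:K_1(Y_0)\subset K_1(Y)\to K_0(X,Y).
\]
The composite $K_1(Y_0)\to K_1(X)\to K_1(Y)$ takes values in the summand $K_1(Y_0)$, where it is multiplication by $1-[\cO(n)]$. So $\partial$ kills $\{a\}\cdot J$, where $J=(n,(1+h)^n-1)\subset K_0(Y_0)$. It remains to show that $h^r\in J$.

Let $p^e$ exactly divide $n$. After localizing at $p$, the ideal $J$ is generated by $p^e$ and $(1+h)^{p^e}-1$. Weisman's congruence \cite{We} states that, for all $j$,
\[
\operatorname{ord}_p\sum_{i\equiv j\bmod p^e}(-1)^i\binom ri\ \ge\ \Big\lfloor\frac{r-p^{e-1}}{\varphi(p^e)}\Big\rfloor .
\]
The right side is at least $e$, by the definition of $M_d$. Expanding $h^r=((1+h)-1)^r$, we obtain $h^r\in J$. This proves the claim.

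Let $g$ be the component of $\Frob_z\in\Pi(U)$ at the primes dividing $n$. For every modulus $D$, the kernel of $K_0(X,D)\to K_0(X,Y)$ is $q$-primary, by \ref{recall}.3. So $g\in\Delta(X,U)$. The tame character $\chi$ takes a value of order $n$ on $g$. Hence both kernels, which are torsion groups, contain an element of order $n$.
\end{proof}

\section{A variant for function fields}

The next lemma is a case of the codescent results of Kahn \cite{Ka}. We include a proof.

\begin{lemma}\label{cor}
Let $F$ be a field of characteristic zero, $n$ a power of $p$, and $F'=F(\mu_n)$. If $p$ is odd or $\sqrt{-1}\in F$, then the corestriction $H^1(F',\Z/n)\to H^1(F,\Z/n)$ is surjective.
\end{lemma}

\begin{proof}
Put $H=\operatorname{Gal}(F'/F)$. Under our hypothesis, $\mu_n$ is a cohomologically trivial $H$-module (\cite{NSW}, 9.1.4). So the kernel $P$ of a surjection $\Z[H]\to\mu_n$ is torsion-free and cohomologically trivial, hence projective. Dually, we get an exact sequence
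\[
0\to\Z/n\to\operatorname{Res}_{F'/F}\Gm\to S\to0,
\]
where $S$ is the torus with character module $P$. The boundary map $S(F)\to H^1(F,\Z/n)$ is surjective by Hilbert's theorem 90. The norm $S(F')\to S(F)$ is surjective, because $S(F')=\operatorname{Hom}(P,F'^\times)$ is cohomologically trivial. Finally, boundary maps commute with corestriction.
\end{proof}

\begin{proof}[Proof of theorem \ref{generic}]
Surjectivity follows by compactness. Put $F=k(X)$, and let $g=(g_U)$ lie in the kernel, so that $g_U\in\Delta(X,U)$ for all $U$. Let $n\ge3$ be a prime power and put $F'=F(\mu_n)$. We show that $\operatorname{cor}(\psi)$ vanishes on $g$ for every $\psi\in H^1(F',\Z/n)$. This suffices, by lemma \ref{cor}. For $p=2$ and $\sqrt{-1}\notin F$ we use in addition that twice any character is a corestriction from $F(\sqrt{-1})$.

Fix $\zeta_n$. Then $\psi$ is the Kummer character of some $a\in F'^\times$. After multiplying by an $n$-th power, we may assume that $a$ is transcendental over $\Q$. Choose a proper model $X'$ of $F'$ that dominates $X$ and on which $a$ defines a morphism to $\PP=\PP^1_{\Z[\zeta_n]}$. Let $V\subset\PP$ be the multiplicative group over $\Z[\zeta_n,1/n]$. Take $U$ so small that its preimage $U'\subset X'$ is finite \'etale over $U$ and maps into $V$. As $U'$ has no real points, the transfer induces a map $\mathrm{Ver}:\Pi(U)\to\Pi(U')$.

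Let $E$ be a Cartier modulus for $(\PP,V)$. Choose a modulus $D$ for $(X,U)$ whose preimage in $X'$ contains $a^*E$. The morphism $a$ is proper and dominant, and $\PP$ is regular. So pull-back and push-forward define maps
\[
K_0(X,D)\to K_0(X',a^*E)\to K_0(\PP,E).
\]
On the classes of closed points, and hence on all of $\Pi(U)$, their composite is compatible with $a_*\circ\mathrm{Ver}$. Thus $a_*\mathrm{Ver}(g_U)\in\Delta(\PP,V)$. This group vanishes by theorem \ref{main}, since $\PP$ is a surface. The character $\psi$ is pulled back from $V$, so
\[
\operatorname{cor}(\psi)(g)=\psi(\mathrm{Ver}\,g_U)=0.\qedhere
\]
\end{proof}

\end{document}
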